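\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,times,amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cofib}{\mathrm{cofib}}
\newcommand{\colim}{\mathop{\mathrm{colim}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Tannaka duality from a Lazard theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

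\begin{abstract}
We give a short proof of the Tannaka duality theorem of Bhatt and Halpern-Leistner for noetherian spectral stacks with quasi-affine diagonal. The main step is a version of Lazard's theorem in which duals of connective complexes take the place of vector bundles. The argument needs no noetherian hypothesis, so it also recovers Stefanich's generalization, without using sheaves of categories.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A map of stacks $f:S \to X$ induces a cocontinuous symmetric monoidal functor $f^*:D(X) \to D(S)$ on quasi-coherent complexes. Tannaka duality asks which functors arise in this way. For a quasi-compact spectral algebraic stack $X$ with affine diagonal, Lurie \cite[Theorem 3.4.2]{DAGVIII} showed that they are the functors preserving both connectivity and flatness. Flatness is hard to track in applications. Bhatt and Halpern-Leistner \cite[Theorems 1.4 and 5.1]{BHL} exchanged it for a finiteness condition, and weakened the assumption on the diagonal at the same time:

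\begin{theorem}[Bhatt--Halpern-Leistner]
\label{thm:noeth}
Suppose that $X$ is a noetherian spectral algebraic stack whose diagonal is quasi-affine, and that $S$ is any prestack. Then pullback identifies $\Map(S,X)$ with the full subcategory of $\Fun^L_\otimes(D(X),D(S))$ consisting of the functors that preserve both connective and pseudo-coherent complexes.
\end{theorem}

\subsection{Tannaka duality results}

The purpose of this paper is to prove Theorem \ref{thm:noeth} by a direct argument with complexes on $X$. Call an fpqc sheaf $X$ \emph{quasi-geometric} if it has quasi-affine diagonal and admits an \emph{atlas}, meaning a faithfully flat map from an affine spectral scheme. Our argument gives the following stronger statement, first proved by Stefanich \cite[Theorem 1.0.3]{Stefanich}:

\begin{theorem}
\label{thm:main}
Suppose that $X$ is a quasi-geometric stack, and that $S$ is any prestack. Then pullback identifies $\Map(S,X)$ with the full subcategory of $\Fun^L_\otimes(D(X),D(S))$ consisting of the functors that preserve connective complexes.
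\end{theorem}

The stacks in Theorem \ref{thm:noeth} are quasi-geometric,\footnote{It is well known that algebraic stacks with quasi-affine diagonal satisfy fpqc descent. We do not need to rely on this: see Remark \ref{rmk:fppf}.} and every pullback functor preserves pseudo-coherence. Thus Theorem \ref{thm:main} implies Theorem \ref{thm:noeth}. It also contains the other main result of \cite{BHL}, which treats the case where $D(X)$ is compactly generated \cite[Theorem 4.1]{BHL}.

\subsection{A key intermediate result}

We say that $N \in D(X)$ is \emph{quasi-flat} if $N \otimes -$ preserves $D^{\geq 0}(X)$. Over a connective ring, the flat modules are exactly the connective quasi-flat ones \cite[Theorem 7.2.2.15]{HA}. The difficulty in Theorem \ref{thm:main} is that flatness is a left exactness property, whereas our functors are only right $t$-exact. We overcome it by describing quasi-flat complexes through colimits and pairings, which any cocontinuous symmetric monoidal functor respects:

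\begin{theorem}
\label{thm:lazard}
Let $X$ be a quasi-geometric stack, and let $N \in D(X)$ be quasi-flat. There exist a small cofiltered diagram $\{L_i\}$ in $D^{\leq 0}(X)$ and compatible maps $s_i:\calO_X \to N \otimes L_i$ such that, for every $M \in D^{\geq 0}(X)$, the maps
\begin{equation}
\label{eqn:trace}
\iHom(L_i,M) \xrightarrow{s_i \otimes \id} N \otimes L_i \otimes \iHom(L_i,M) \xrightarrow{\id \otimes \ev} N \otimes M
\end{equation}
induce an equivalence $\colim_i \iHom(L_i,M) \simeq N \otimes M$.
\end{theorem}

For a flat module over an ordinary ring, Lazard's theorem allows the $L_i$ to be finite free. We ask for no finiteness at all, so a symmetric monoidal functor $F:D(X) \to D(R)$ need not commute with $\iHom(L_i,-)$. It does, however, preserve the shape of the composite \eqref{eqn:trace}. Finiteness can then be supplied by the target: since $R$ is compact in $D(R)$, the section $F(s_i)$ involves only a perfect piece of $F(L_i)$. This forces $F(N)$ to be quasi-flat.

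\subsection{Relation to existing work}

The proof of Theorem \ref{thm:noeth} in \cite{BHL} combines a classification of quasi-affine algebras (resting on the Hopkins--Neeman theorem and deformation theory), a fibrewise smoothness criterion, a stratification of $X$, and Lurie's theorem for classifying stacks. Lurie \cite[Chapter 9]{SAG} removed the pseudo-coherence condition when the diagonal is affine. Stefanich \cite{Stefanich} deduced Theorem \ref{thm:main} from a $1$-affineness theorem, for which he developed completed relative tensor products of Grothendieck prestable $\infty$-categories. None of these results or tools is used below. Analogues of the theorems of \cite{BHL} for animated rings appear in \cite{MS}, and the abelian setting is treated in \cite{HR,Stefanich}.

Our contribution is Theorem \ref{thm:lazard} and the resulting proof, which borrows several ideas. The closest precedent we know for Theorem \ref{thm:lazard} is due to Sch\"appi \cite[Theorem 1.3.1]{Schappi} (see also \cite[\S 3]{BHM}): on a stack with the resolution property, the algebra of an affine atlas is a filtered colimit of vector bundles. Another is Deligne's formula for sections over an open subset \cite{Deligne}. We were led to the statement by unwinding a K\"unneth formula of the kind used in \cite{Stefanich}. Maps of the form \eqref{eqn:trace} are called trace-class, and factoring them through a compact object is a standard device \cite[Lecture VIII]{CS}. The plan of applying $F$ to an atlas and then descending is Lurie's. Finally, the idea of controlling a quasi-affine atlas through its closed complement comes from \cite[Lemmas 5.6 and 5.7]{BHL}; our Lemma \ref{lem:nakayama} is a variant of the first of these.

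\subsection{Notation and conventions}

Rings and algebras are $E_\infty$, prestacks are functors on connective rings, and tensor products are derived. Gradings are cohomological, so $D^{\leq 0}$ consists of the connective objects, and \emph{bounded above} means lying in some $D^{\leq d}$. Quasi-affine maps are quasi-compact. We write $\iHom$ for the internal Hom of $D(X)$, $D(X,\calA)$ for the modules over an algebra $\calA$ in $D(X)$, and $\Fun^L_\otimes$ for cocontinuous symmetric monoidal functors. We use the following foundational facts.

\begin{enumerate}[(F1)]
\item The functor $R \mapsto D(R)$ satisfies fpqc descent \cite[Corollary D.6.3.3]{SAG}. If $X$ is quasi-geometric with atlas $p$, then $D(X)$ and $D^{\leq 0}(X)$ are presentable, and $p^*$ is conservative and $t$-exact \cite[\S 9.1]{SAG}. In particular, $D^{\geq 0}(X)$ is closed under filtered colimits, and $\bigcap_n D^{\geq n}(X) = 0$.
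\item If $q:Y \to X$ is quasi-affine, then $q_*$ preserves colimits, satisfies base change and the projection formula, and induces a symmetric monoidal equivalence $D(Y) \simeq D(X,q_*\calO_Y)$. A quasi-affine spectral scheme $W$ is open in $\Spec(\tau^{\leq 0}\Gamma(W,\calO_W))$. See \cite[\S\S 2.4 and 3.2]{DAGVIII}.
\item For rings $\Lambda$ and $B$, not necessarily connective, every cocontinuous symmetric monoidal functor $D(\Lambda) \to D(B)$ is extension of scalars along a ring map $\Lambda \to B$ \cite[\S 4.8.5]{HA}.
\item If $X$ has quasi-affine diagonal and $D(X)$ is presentable, then $\Map(S,X) \to \Fun^L_\otimes(D(X),D(S))$ is fully faithful for every $S$ \cite[Proposition 3.3.11]{DAGVIII}.
\end{enumerate}
As in \cite{BHL}, fact (F4) is the starting point, and the problem is to determine the essential image.

\section{Quasi-flat complexes}
\label{sec:flat}

For the rest of the paper, fix a quasi-geometric stack $X$ and an atlas $p:U = \Spec(\Lambda) \to X$. The map $p$ is quasi-affine because the diagonal of $X$ is. Set
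\[ \calA := p_*\calO_U, \qquad Q := \cofib(\calO_X \to \calA), \qquad W := U \times_X U. \]
In this section we prove Theorem \ref{thm:lazard}, and deduce that the functors in Theorem \ref{thm:main} preserve quasi-flatness.

\subsection{Proof of Theorem \ref{thm:lazard}}

\begin{lemma}
\label{lem:atlas}
The complexes $\calA$ and $Q$ are quasi-flat, and $\calA$ is bounded above.
\end{lemma}

\begin{proof}
Let $M \in D^{\geq 0}(X)$. Then $\calA \otimes M \simeq p_*p^*M$ lies in $D^{\geq 0}(X)$, as $p^*$ and $p_*$ are left $t$-exact. The map $p^*M \to p^*p_*p^*M$ is split by the counit. Hence $p^*(Q \otimes M)$ is a summand of $p^*(\calA \otimes M)$, and $Q \otimes M \in D^{\geq 0}(X)$. Finally, $p^*\calA \simeq \Gamma(W,\calO_W)$ is bounded above, since a finite affine open cover of $W$ expresses it as a finite limit of connective modules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lazard}]
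The space-valued functor $\Phi(M) := \Map(\calO_X,N \otimes M)$ on $D(X)$ is accessible and preserves finite limits. Since $N$ is quasi-flat, $\Phi(\tau^{>0}M)$ is contractible, so $\Phi(\tau^{\leq 0}M) \simeq \Phi(M)$. Finite limits in $D^{\leq 0}(X)$ are obtained by applying $\tau^{\leq 0}$ to those in $D(X)$, so the restriction of $\Phi$ to $D^{\leq 0}(X)$ still preserves finite limits. It is therefore pro-representable.\footnote{To recall why, put $\calC = D^{\leq 0}(X)$. Choose a regular cardinal $\kappa$ such that $\calC$ is $\kappa$-compactly generated, its subcategory $\calC^\kappa$ of $\kappa$-compact objects is closed under finite limits, and $\Phi$ preserves $\kappa$-filtered colimits. The $\infty$-category of pairs $(L,s)$ with $L \in \calC^\kappa$ and $s \in \Phi(L)$ has finite limits, so it is cofiltered. The map $\colim_{(L,s)} \Map(L,-) \to \Phi$ is an equivalence on $\calC^\kappa$ by Yoneda's lemma, and hence on $\calC$, as both sides preserve $\kappa$-filtered colimits.} In other words, there are a small cofiltered diagram $\{L_i\}$ in $D^{\leq 0}(X)$ and compatible points $s_i \in \Phi(L_i)$ such that
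\begin{equation}
\label{eqn:prorep}
\colim_i \Map(L_i,M) \to \Map(\calO_X,N \otimes M), \qquad g \mapsto (\id_N \otimes g) \circ s_i,
\end{equation}
is an equivalence for connective $M$. Both sides depend only on $\tau^{\leq 0}M$, so it is an equivalence for all $M \in D(X)$.

The maps \eqref{eqn:trace} define a natural transformation
\[ \alpha_M:\colim_i \iHom(L_i,M) \to N \otimes M \]
of exact functors of $M \in D(X)$. Write $E(M)$ for the fibre of $\alpha_M$.

Suppose first that $M = p_*M'$ for some $M' \in D(U) = D(\Lambda)$. We have $\iHom(L_i,M) \simeq p_*\iHom(p^*L_i,M')$ by adjunction. So (F2) identifies $\alpha_M$ with the pushforward of the map of $\Lambda$-modules
\[ \colim_i \iHom(p^*L_i,M') \to p^*N \otimes M' \]
defined in the same way from the sections $p^*s_i$. Cohomology of $\Lambda$-modules commutes with filtered colimits. Hence, by adjunction, $H^n$ of this map is $\pi_0$ of \eqref{eqn:prorep} for the complex $M[n]$, which is bijective. Thus $E(p_*M') \simeq 0$.

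Now let $M \in D^{\geq 0}(X)$. Each $\iHom(L_i,M)$ lies in $D^{\geq 0}(X)$ because $L_i$ is connective, and so does $N \otimes M$. Therefore $E$ preserves $D^{\geq 0}(X)$. The triangle $M \to p_*p^*M \to Q \otimes M$ and the previous paragraph give $E(M) \simeq E(Q \otimes M)[-1]$. Iterating, and using that $Q$ is quasi-flat, we get
\[ E(M) \simeq E(Q^{\otimes n} \otimes M)[-n] \in D^{\geq n}(X) \]
for every $n \geq 0$. Hence $E(M) \simeq 0$.
\end{proof}

\subsection{Consequences of Theorem \ref{thm:lazard}}

From now on, fix also a connective ring $R$ and a cocontinuous symmetric monoidal functor $F:D(X) \to D(R)$ that preserves connective complexes.

\begin{proposition}
\label{prop:preserve}
If $N \in D(X)$ is quasi-flat, then so is $F(N)$.
\end{proposition}

\begin{proof}
Every object of $D^{\geq 0}(R)$ is built by extensions and filtered colimits from discrete modules placed in nonnegative degrees. So it suffices to show that $H^j(F(N) \otimes M) = 0$ when $M$ is a discrete $R$-module and $j < 0$.

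Put $\calO_0 := H^0(\calO_X)$. The fibre of $M \to F(\calO_0) \otimes M$ is $F(\tau^{<0}\calO_X) \otimes M \in D^{<0}(R)$, so its map to $M$ is null. Hence there is a retraction $r:F(\calO_0) \otimes M \to M$. By Theorem \ref{thm:lazard}, we have $N \otimes \calO_0 \simeq \colim_i \iHom(L_i,\calO_0)$. Setting $K_i := F(\iHom(L_i,\calO_0)) \otimes M$, we obtain a split surjection
\[ \colim_i K_i \simeq F(N) \otimes F(\calO_0) \otimes M \xrightarrow{\id \otimes r} F(N) \otimes M. \]
It is thus enough to show that each map $\beta_i:K_i \to F(N) \otimes M$ vanishes on $H^j$. By \eqref{eqn:trace}, $\beta_i$ is the composite
\[ K_i \xrightarrow{F(s_i) \otimes \id} F(N) \otimes F(L_i) \otimes K_i \xrightarrow{\id \otimes e} F(N) \otimes M, \]
where $e := r \circ (F(\ev) \otimes \id_M):F(L_i) \otimes K_i \to M$.

The $R$-module $F(L_i)$ is connective, so it is a filtered colimit of connective perfect modules. As $R$ is compact, the map $F(s_i):R \to F(N) \otimes F(L_i)$ lifts to a map $t:R \to F(N) \otimes P$ for some connective perfect $P \to F(L_i)$. Since $P$ is dualizable, $\beta_i$ then factors as
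\[ K_i \to P^\vee \otimes M \to F(N) \otimes M. \]
Here the first map is adjoint to the restriction $P \otimes K_i \to M$ of $e$, and the second is induced by the transpose $P^\vee \to F(N)$ of $t$. But $P^\vee \otimes M \simeq \iHom(P,M)$ lies in $D^{\geq 0}(R)$, so $H^j(\beta_i) = 0$.
\end{proof}

\begin{corollary}
\label{cor:B}
The $R$-algebra $B := F(\calA)$ is quasi-flat and bounded above. If $M \in D(R)$ satisfies $B \otimes_R M \simeq 0$, then $M \simeq 0$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:atlas} and Proposition \ref{prop:preserve}, both $B$ and $F(Q) \simeq \cofib(R \to B)$ are quasi-flat. Moreover, $B$ is bounded above because $\calA$ is and $F$ preserves connectivity. For any $M \in D(R)$, the kernel of the composite
\[ H^0(M) \to H^0(B \otimes_R M) \to H^0(B \otimes_R \tau^{\geq 0}M) \]
is a quotient of $H^{-1}(F(Q) \otimes_R \tau^{\geq 0}M) = 0$. Applying this to all shifts of $M$ proves the last claim.
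\end{proof}

\section{Quasi-geometric stacks are tannakian}
\label{sec:cover}

We keep the notation of \S \ref{sec:flat}. The functor $F$ induces a cocontinuous symmetric monoidal functor $D(\Lambda) \simeq D(X,\calA) \to D(B)$. By (F3), this gives a ring map $\Lambda \to B$ and an equivalence of symmetric monoidal functors
\begin{equation}
\label{eqn:basechange}
B \otimes_R F(-) \simeq B \otimes_\Lambda p^*(-).
\end{equation}
So $F$ becomes a pullback over every connective $B$-algebra. Theorem \ref{thm:main} will follow by descent once we show that there are enough of these:

\begin{proposition}
\label{prop:cover}
There is a map of $R$-algebras $B \to R'$ with $R'$ faithfully flat over $R$.
\end{proposition}

If $X$ has affine diagonal, then $\calA$ and $B$ are connective, and Corollary \ref{cor:B} lets us take $R' = B$. In general, $R'$ will be a finite product of localizations of $B$. Put $\calA' := \tau^{\leq 0}\calA$ and $T := p^*\calA' \simeq \tau^{\leq 0}\Gamma(W,\calO_W)$, so that $W$ is open in $\Spec(T)$. The first lemma descends the complement of $W$ to $X$ by taking a scheme-theoretic image:

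\begin{lemma}
\label{lem:ideal}
There is a quasi-coherent ideal $\calJ \subset H^0(\calA')$ such that the vanishing locus of $J := p^*\calJ \subset H^0(T)$ is the complement of $W$.
\end{lemma}

\begin{proof}
Let $\overline{U}$ be the relative spectrum of $\calA'$ over $X$. The base change of $U \to \overline{U}$ along the flat quasi-affine cover $\Spec(T) \to \overline{U}$ is the inclusion of $W$. Let $Y \subset \Spec(H^0(T))$ be the reduced complement of $W$, and let $i:Y \to \overline{U}$ be the resulting quasi-affine map. Define $\calJ$ as the kernel of $H^0(\calO_{\overline{U}}) \to H^0(i_*\calO_Y)$. By adjunction, $J$ vanishes on $Y$. Since $Y \times_{\overline{U}} U$ is empty, $i_*\calO_Y$ pulls back to zero on $U$, and hence on $W$. So $J$ is the unit ideal on $W$.
\end{proof}

The second lemma is a form of Nakayama's lemma. We will use it twice: once to see that the localizations are connective, and once to see that finitely many of them cover $\Spec(R)$.

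\begin{lemma}
\label{lem:nakayama}
Let $A$ be a connective ring, let $I \subset H^0(A)$ be an ideal, and let $E$ be a bounded above $A$-algebra with $E \otimes_A H^0(A)/I \simeq 0$. Then there are $f_1,\dots,f_n \in I$ such that $E \otimes_A M \simeq 0$ for every $M \in D(A)$ satisfying $M[1/f_j] \simeq 0$ for all $j$.
\end{lemma}

\begin{proof}
If a filtered colimit of rings is zero, then so is one of its terms. Hence $E \otimes_A H^0(A)/I_0 \simeq 0$ for some finitely generated ideal $I_0 = (f_1,\dots,f_n) \subset I$. Set $E_0 := E$ and $E_j := \cofib(f_j:E_{j-1} \to E_{j-1})$, so that $E_n$ is the Koszul complex of $E$. It is bounded above, and its cohomology is killed by each $f_j^2$, hence by a power of $I_0$. If $E_n \in D^{\leq d}(A)$, then
\[ H^d(E_n)/I_0H^d(E_n) \simeq H^d(E_n \otimes_A H^0(A)/I_0) = 0, \]
which forces $H^d(E_n) = 0$. By descending induction on $d$, we get $E_n \simeq 0$.

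Now take $M$ as in the statement. If $E_j \otimes_A M \simeq 0$, then $f_j$ acts invertibly on $E_{j-1} \otimes_A M$, so $E_{j-1} \otimes_A M \simeq E_{j-1} \otimes_A M[1/f_j] \simeq 0$. By descending induction on $j$, we get $E \otimes_A M \simeq 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Consider the $\calA'$-algebra $\calO_Z := H^0(\calA')/\calJ$ and the $\calA'$-module $C := \cofib(\calA' \to \calA)$. Since $J$ cuts out the complement of $W$, we have
\begin{equation}
\label{eqn:support}
\calA \otimes_{\calA'} \calO_Z \simeq 0 \qquad \text{and} \qquad (p^*C)[1/g] \simeq 0 \ \text{ for all } g \in J;
\end{equation}
the first of these is checked after applying $p^*$. Put $B' := F(\calA')$. The map $\calA' \to \calO_Z$ has connective source, target and fibre, so the same is true of $B' \to F(\calO_Z)$. Thus $H^0(F(\calO_Z)) = H^0(B')/I$ for an ideal $I \subset H^0(B')$.

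We claim that $B'[1/f] \simeq B[1/f]$ for every $f \in I$. The ring $E := B \otimes_R B'[1/f]$ is bounded above. By \eqref{eqn:basechange}, it is obtained by inverting $f$ in $B \otimes_R B' \simeq B \otimes_\Lambda T$. In particular it is a $T$-algebra, and \eqref{eqn:basechange} gives
\[ E \otimes_T p^*K \simeq B \otimes_R F(K)[1/f] \]
for every $K \in D(X,\calA')$. For $K = \calO_Z$ the right side vanishes, because $f$ maps to zero in the ring $H^0(F(\calO_Z))$. So $E \otimes_T H^0(T)/J \simeq 0$. Lemma \ref{lem:nakayama} and \eqref{eqn:support} now give $E \otimes_T p^*C \simeq 0$, that is, $B \otimes_R F(C)[1/f] \simeq 0$. By Corollary \ref{cor:B}, $F(C)[1/f] \simeq 0$. As $F(C)$ is the cofibre of $B' \to B$, the claim follows.

Next, the ring $B \otimes_{B'} H^0(B')/I$ vanishes, being an algebra over $B \otimes_{B'} F(\calO_Z) \simeq F(\calA \otimes_{\calA'} \calO_Z) \simeq 0$. Let $f_1,\dots,f_n \in I$ be the elements provided by Lemma \ref{lem:nakayama} for the $B'$-algebra $B$, and set
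\[ R' := \prod_{j=1}^n B[1/f_j] \simeq \prod_{j=1}^n B'[1/f_j]. \]
The first description shows that $R'$ is quasi-flat over $R$, since each factor is a filtered colimit of copies of $B$. The second shows that $R'$ is connective. Hence $R'$ is flat over $R$.

Finally, suppose that $R' \otimes_R k \simeq 0$ for some residue field $k$ of $H^0(R)$. Then the $B'$-module $M := B' \otimes_R k$ satisfies $M[1/f_j] \simeq 0$ for all $j$. By the choice of the $f_j$, we get $B \otimes_R k \simeq B \otimes_{B'} M \simeq 0$, contradicting Corollary \ref{cor:B}. So $R'$ is faithfully flat.
\end{proof}

It remains to descend.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Full faithfulness is (F4), and pullback functors preserve connective complexes. Both $\infty$-categories in the theorem carry colimits in $S$ to limits, so we may assume $S = \Spec(R)$. We must then show that our fixed functor $F$ is a pullback.

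For a connective ring $A$, let $X^\otimes(A)$ be the space of cocontinuous symmetric monoidal functors $D(X) \to D(A)$. Then $X^\otimes$ is an fpqc sheaf by (F1), and $X \to X^\otimes$ is a monomorphism of fpqc sheaves by (F4). So a point of $X^\otimes(R)$ lies in $X(R)$ as soon as it does so over a faithfully flat $R$-algebra. Take $B \to R'$ as in Proposition \ref{prop:cover}. By \eqref{eqn:basechange}, we have $R' \otimes_R F(-) \simeq x^*$, where $x:\Spec(R') \to U \to X$ is defined by $\Lambda \to B \to R'$. Thus the image of $F$ in $X^\otimes(R')$ lies in $X(R')$, and we are done.
\end{proof}

\begin{remark}
\label{rmk:fppf}
The sheaf property of $X$ was used only for the cover $R \to R'$, and this cover is fppf whenever $p$ is. Indeed, we have $R' \otimes_R B' \simeq x^*\calA'$, and $U \times_X \Spec(R')$ is the open complement of $\Spec(x^*\calO_Z)$ in the spectrum of this ring. Each $f_j$ vanishes on $\Spec(x^*\calO_Z)$. Hence $\Spec(R' \otimes_R R')$ is a finite disjoint union of affine open subschemes of $U \times_X \Spec(R')$. It follows that $H^0(R') \to H^0(R' \otimes_R R')$ is finitely presented, and then so is $H^0(R) \to H^0(R')$, by faithfully flat descent. The proof therefore applies unchanged if the algebraic stack in Theorem \ref{thm:noeth} is only assumed to be an fppf sheaf.
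\end{remark}

\end{document}
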